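\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb RP}
\DeclareMathOperator{\codim}{codim}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip}

\begin{document}
\title{The minimum number of fixed points of $(\Z_2)^k$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,k)$ be the least number of fixed points of a nonbounding effective smooth $(\Z_2)^k$-action on a closed connected $n$-manifold. L\"u proved the lower bound $1+\lceil n/(n-k+1)\rceil$, which equals $3$ once $n\ge 2k-2$. By studying the symmetries of differences of tangent representations,
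\begin{itemize}
\item we show that $m(n,k)$ equals $\min\{k,3^{k/\log_2n}\}$ up to absolute constant factors, for all $n\ge k\ge3$;
\item for large $k$, we determine exactly the best lower bound that is nonincreasing in $n$, unless $k/\log_2n$ is within $k^{-1/30}$ of an integer;
\item for large $k$ and $\log_2n\le(1-\varepsilon)k/\log_3k$, we classify up to equivariant cobordism the actions with at most $(2-\varepsilon)k$ fixed points.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $G=(\Z_2)^k$. Conner and Floyd \cite{CF} computed the cobordism classes of smooth $G$-manifolds with finite fixed set for $k\le2$. For all $k$, Stong \cite{St} proved that such a class is determined by the tangent representations at the fixed points. The families of representations that occur are characterized by the integrality conditions of tom Dieck \cite{tD} and Kosniowski--Stong \cite{KS}. L\"u \cite{Lu} adapted the labeled graphs of GKM theory \cite{GKM} to this setting and used them to study actions with few fixed points. Later work has given combinatorial forms of the integrality conditions \cite{LT,LCLS}, computations in low dimensions \cite{GL,LCLS}, and simpler criteria for bounding \cite{CLY}.

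\subsection{Motivation and problems}
In this paper an \emph{action} is a smooth, effective, equivariantly nonbounding $G$-action with finite fixed set on a closed connected manifold $M^n$, $n>0$. Thus $n\ge k\ge2$. Let $P$ be the set of representations that occur at an odd number of fixed points, and put $h=|P|$. By Stong's theorem, $P$ is nonempty and is a complete cobordism invariant, and $h$ is the least number of fixed points in the cobordism class \cite[\S3.1]{Lu}. As in \cite[\S9]{Lu}, let $m(n,k)$ be the minimum of $|M^G|$, or equivalently of $h$, over all actions.

\begin{thm}[L\"u {\cite[Theorems 1.2, 1.4, 1.5]{Lu}}]\label{lu}
One has $m(n,k)\ge1+\lceil n/(n-k+1)\rceil$. Actions with $h=3$ exist exactly when $n=2^j\ge2^{k-1}$. Actions with $h=4$ exist exactly when $k\ge3$ and $3\cdot2^j\le n\le5\cdot2^j$ for some $j\ge k-3$.
\end{thm}

We know of no later improvement of this bound. It is nonincreasing in $n$, and the best possible bound with that property is
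$$\mu(n,k)=\min_{n'\le n}m(n',k).$$
We consider three questions.
\begin{enumerate}
\item[(Q1)] What is the order of magnitude of $m(n,k)$?
\item[(Q2)] What is the value of $\mu(n,k)$?
\item[(Q3)] Which actions have nearly the least number of fixed points?
\end{enumerate}

\subsection{Statements of main results}
The numbers $m(n,2)$ are known \cite[\S9]{Lu}. For $k\ge3$ the answer to (Q1) is as follows.

\begin{thm}\label{order}
There are absolute constants $c_1,c_2>0$ such that for all $n\ge k\ge3$,
$$c_1\min\{k,3^{k/\log_2n}\}\le m(n,k)\le c_2\min\{k,3^{k/\log_2n}\}.$$
For large $k$ one may take $c_1=1/3$ and $c_2=20$.
\end{thm}

For (Q2), let $\ell(n,k)$ be the least integer $\ell\ge3$ with $(\ell-1)2^{k-\ell+1}\le n$. Then $k+1-\log_2n\le\ell(n,k)\le k+1$.

\begin{thm}\label{best}
There is an absolute constant $k_0$ such that for $n\ge k\ge k_0$ and $\delta=k^{-1/30}$,
$$\min\{\ell(n,k),3^{\lceil k/\log_2n-\delta\rceil}\}\le\mu(n,k)\le\min\{\ell(n,k),3^{\lceil k/\log_2n+\delta\rceil}\}.$$
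In particular, unless $k/\log_2n$ is within $\delta$ of an integer between $1$ and $\log_3k$,
$$\mu(n,k)=\min\{\ell(n,k),\,3^{\lceil k/\log_2n\rceil}\}.$$
\end{thm}

Both lower bounds come from the next theorem, which addresses (Q3). Call an action \emph{projective} if it is obtained from a linear action on a real projective space by the operations $\Omega$ and $\Delta$ of \cite[\S4]{Lu}, as described in Subsection~\ref{proj}.

\begin{thm}\label{main}
For every $0<\varepsilon\le1$ there is a constant $C$ such that every action with $h\le(2-\varepsilon)k$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $k\le\lfloor\log_3h\rfloor\log_2n+Ch^{19/20}$;
\item[(b)] it is equivariantly cobordant to a projective action built from $\RP^{h-1}$. In this case $n=(h-1)2^j$ for an integer $j\ge\max\{0,k-h+1\}$.
\end{enumerate}
\end{thm}

Let $\pi(n,k)$ be the least $h\ge3$ for which $n$ has the form stated in (b).

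\begin{cor}\label{exact}
Let $0<\varepsilon<1$, let $k$ be large in terms of $\varepsilon$, and let $k\le n\le2^{(1-\varepsilon)k/\log_3k}$. Then every action with at most $(2-\varepsilon)k$ fixed points is equivariantly cobordant to a projective action. If $\pi(n,k)\le(2-\varepsilon)k$, then $m(n,k)=\pi(n,k)$. Otherwise $m(n,k)>(2-\varepsilon)k$.
\end{cor}

For instance, $m(n,k)=n+1$ when $k$ is large and $k\le n\le(2-\varepsilon)k-1$.

\begin{rem}
The constant $2$ in Theorem~\ref{main} cannot be increased (Lemma~\ref{twist}), and the coefficient $\lfloor\log_3h\rfloor$ cannot be decreased (Subsection~\ref{prod}). For fixed $h\ge3$, the least dimension of an action with at most $h$ fixed points therefore has order $2^{k/\lfloor\log_3h\rfloor}$. The order $2^k$ found by L\"u for three and four fixed points persists up to eight, and drops to $2^{k/2}$ at nine.
\end{rem}

\begin{rem}
Theorem~\ref{best} does not settle (Q2) for $k<k_0$, and for the excepted $n$ it determines $\mu(n,k)$ only within a factor $3$. We expect that $\mu(n,k)$ is always attained by a product of projective actions, but we have not proved this.
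\end{rem}

The constants $C$ and $k_0$ given by our proof are very large, so we add an inequality that contains no unspecified constant.

\begin{prop}\label{explicit}
Every action satisfies $k\le h-1+\log_2h\cdot\log_2n$.
\end{prop}

For example, this gives $m(2000,1000)\ge894$, where the inequality of Theorem~\ref{lu} gives $3$.

Section~\ref{s2} defines the graph that we use, and Section~\ref{s3} constructs the examples. Section~\ref{s4} shows that a vertex either lies in a triple of representations that differ only in a small subspace, or has many neighbors. Section~\ref{s5} iterates the first alternative, and Section~\ref{s6} analyzes the second to prove Theorem~\ref{main}. The other results are proved in Section~\ref{s7}.

\section{Tangent representations and their graph}\label{s2}

\subsection{The graph}
Let $V=\mathrm{Hom}(G,\Z_2)$, where $\Z_2=\{0,1\}$, and put $L=\log_2n$. For $S\subset V$ and a subspace $F$, write $\dim_FS=\dim(F+\langle S\rangle)/F$. For $f\colon V\to\Z$ and $g\in G$, write $\hat f(g)=\sum_\beta f(\beta)(-1)^{\beta(g)}$.

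For $p\in P$, let $\tau_p(\beta)$ be the multiplicity of the weight $\beta$ in $p$, and let $T_p$ be the support of $\tau_p$. Then $\sum_\beta\tau_p(\beta)=n$, $0\notin T_p$, and $T_p$ spans $V$. For $p\ne q$, put $f_{pq}=\tau_p-\tau_q$ and
\begin{gather*}
U_{pq}=\{u\mid f_{pq}(\cdot+u)=f_{pq}\},\qquad W_{pq}=\{\rho\mid f_{pq}(\cdot+\rho)=-f_{pq}\},\\
Z_{pq}=\{\beta\mid f_{pq}(\beta)>0\}.
\end{gather*}
Thus $\rho\in W_{pq}$ means that $p$ and $q$ have the same restriction to $\ker\rho$. The set $W_{pq}$ is either empty or a nontrivial coset of the subspace $U_{pq}$. In the second case we call $pq$ an \emph{edge} and $q$ a \emph{neighbor} of $p$. This is a version of the colored graph of \cite[\S2]{Lu} in which one edge carries all admissible colors. For an edge $e=pq$ at $p$ we also write $U_e,W_e,Z_e$, and we say that $e$ \emph{meets} a set if $W_e$ does.

\begin{lem}\label{basic}
Let $p\ne q$ be vertices.
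\begin{enumerate}
\item[(a)] $T_p$ is covered by the sets $W_e$ of the edges at $p$.
\item[(b)] $Z_{pq}$ is a nonempty union of cosets of $U_{pq}$, and $T_p\setminus T_q\subset Z_{pq}\subset T_p$. Hence $\dim U_{pq}\le L$.
\item[(c)] If $\rho\in W_{pq}$, then $f_{pq}(\rho)=0$ and $Z_{pq}+\rho=Z_{qp}$. Hence $(T_p\setminus T_q)+\rho\subset T_q$.
\item[(d)] If $\hat f_{pq}(g)\ne0$, then $u(g)=0$ for $u\in U_{pq}$ and $\rho(g)=1$ for $\rho\in W_{pq}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (b)--(d) follow from the definitions, since $f_{pq}\ne0$ has sum zero and vanishes at $0$. Part (a) is the argument of \cite[\S2.2]{Lu}. Let $\rho\in T_p$. Let $N(p,\rho)$ be the union of the components of $M^{\ker\rho}$ along which $\ker\rho$ acts on $TM$ by the restriction of $p$. This is a closed manifold of dimension $\tau_p(\rho)>0$. On it, $G/\ker\rho$ fixes exactly those points of $M^G$ whose representation restricts like $p$. Their number is even by \cite[Theorem 25.1]{CF}. So an even number of members of $P$ restrict like $p$, and one of them differs from $p$.
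\end{proof}

By (a)--(c), every vertex has at least two neighbors, so $h\ge3$.

\subsection{Covering cosets by edges}
Fix a number $H\ge h$ and put $\lambda=\log_2(2H)$. An edge $e$ \emph{nearly contains} a subspace $X$ if $X\cap U_e$ has codimension at most $\lambda$ in $X$. In that case, for every subspace $F$,
\begin{equation}\label{near}
\dim_F(X\cap U_e)\ge\dim_FX-\lambda,\qquad\dim_{F+X}U_e\le\dim_FU_e-\dim_FX+\lambda.
\end{equation}

\begin{lem}\label{cover}
\leavevmode
\begin{enumerate}
\item[(a)] Let $E$ be a set of edges at one vertex. If the sets $W_e$, $e\in E$, cover at least half of a coset of $X$, then some $e\in E$ meets this coset and nearly contains $X$.
\item[(b)] If $\rho\in W_{pq}$ and $\beta+X\subset T_q$, then some edge at $p$ meets $\beta+\langle\rho\rangle+X$ and nearly contains $X$. In particular, each $U_{qq'}$ is nearly contained in some edge at $p$.
\end{enumerate}
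\end{lem}

\begin{proof}
In (a), some $W_e$ contains at least $|X|/(2H)$ points of the coset, and these points form a coset of $X\cap U_e$. In (b), we have $T_q\subset T_p\cup(T_p+\rho)$. So $T_p$ contains at least half of $\beta+X$ or of $\beta+\rho+X$, and (a) applies.
\end{proof}

\section{Operations on actions and examples}\label{s3}

\subsection{Projective actions}\label{proj}
We recall two operations from \cite[\S4]{Lu}. The operation $\Omega$ replaces $N$ by $N\times N$ and adjoins the interchange of the factors to the group. It keeps the number of fixed points and replaces each weight $\beta$ by $\beta,\beta+u$, where $u$ is the new character. The operation $\Delta^c$ is the diagonal action on $N^c$. If $c$ is a power of $2$, it multiplies all multiplicities by $c$, after equal representations are cancelled in pairs.

Write $V=V_1\oplus U$ with $\dim U=a$, and let $X\subset V_1$ be a set of $h$ points that affinely spans $V_1$. Let $\RP(X)\cong\RP^{h-1}$ be the projective space of the representation with weights $X$. A \emph{projective action} is an action of the form $\Delta^c\Omega^a\RP(X)$, where $c$ is a power of $2$ and the new characters form a basis of $U$. Its representations are
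\begin{equation}\label{data}
\tau_x=c\sum_{x'\in X\setminus\{x\}}\mathbf 1_{x+x'+U}\qquad(x\in X).
\end{equation}
Here $n=c2^a(h-1)$ and $k\le h-1+a$. The $\tau_x$ are distinct unless a nonzero translation preserves $X$, which would force $\dim V_1\le h/2$.

\begin{lem}\label{exist}
If $3\le h<2k$ and $j\ge\max\{0,k-h+1\}$, then $m((h-1)2^j,k)\le h$.
\end{lem}

\begin{proof}
Take $a=\max\{0,k-h+1\}$ and $c=2^{j-a}$. Then $\dim V_1=\min\{k,h-1\}>h/2$. So a set $X$ as above exists, and the $\tau_x$ are distinct.
\end{proof}

\subsection{Actions with $2k$ fixed points}
We use the following criterion \cite{tD,KS}; see also \cite[Theorem 1.1]{LCLS}. A finite set of faithful $n$-dimensional representations $\tau$ without trivial summand is the fixed data of a closed $G$-manifold if and only if $\sum_\tau\phi(\tau)/e(\tau)$ is a polynomial for every symmetric polynomial $\phi$ over $\Z_2$. Here $\phi$ is evaluated on the weights of $\tau$, and $e(\tau)$ is their product. Connected sums along free orbits make the manifold connected.

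\begin{lem}\label{twist}
For $k\ge3$, $j\ge0$ and $1\le t\le2^j$, there is an action of dimension $(k-1)2^j+t$ with $h=2k$.
\end{lem}

\begin{proof}
Write $V=V_1\oplus\langle\rho\rangle$. Let $X$ be an affine basis of $V_1$, and obtain $X'$ from $X$ by adding $\rho$ to one point. Add $t$ copies of $\rho$ to each of the $k$ representations of $\Delta^{2^j}\RP(X)$ and of $\Delta^{2^j}\RP(X')$. This gives $2k$ distinct faithful representations.

If every weight in a list is repeated $2^j$ times, a symmetric polynomial in the new list is the $2^j$-th power of one in the old list. So each sum in the criterion is a $\Z_2[\rho]$-combination of terms $\rho^{-t}(I+I')^{2^j}$, where $I$ and $I'$ are corresponding sums for $\RP(X)$ and $\RP(X')$. These are polynomials with $I\equiv I'\pmod\rho$, so the criterion holds.
\end{proof}

For $j=0$ we get $n=k$ and $h=2k$. For large $k$ this action satisfies neither alternative of Theorem~\ref{main}.

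\subsection{Products}\label{prod}
Take actions of quotients of $G$ whose character spaces together span $V$. Their product is a $G$-action. It is nonbounding because fixed data multiply in the polynomial algebra on the irreducible representations.

In particular, let $1\le i\le k/2$, and write $k$ as a sum of $i$ integers $k_j$ that are as equal as possible. Then
\begin{equation}\label{product}
\prod_j\Omega^{k_j-2}\RP^2\quad\text{has $3^i$ fixed points and dimension at most }i\,2^{k/i}.
\end{equation}

\begin{lem}\label{pad}
Let $n\ge k\ge3$. Then $m(n,k)\le6k$, and $m(n,k)\le6\,m(n',k)$ for $k\le n'\le n-2$.
\end{lem}

\begin{proof}
In each dimension $d\ge2$ there is an action of rank $2$ or $3$ with at most six fixed points. Indeed, use $\RP^2$ for $d=2$, Lemma~\ref{twist} for $2\cdot2^j<d\le3\cdot2^j$, and Theorem~\ref{lu} for $3\cdot2^j\le d\le4\cdot2^j$. Multiplying by such an action gives the second assertion. Multiplying $\RP^{k-1}$ by one gives the first for $n>k$. For $n=k$ use $\RP^k$.
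\end{proof}

\section{The local structure of the graph}\label{s4}

In Sections~\ref{s4}--\ref{s6} we take $H=\max\{h,H_0\}$, where $H_0$ is a large constant depending only on $\varepsilon$. Numerical inequalities involving $H$ and $\lambda$ are asserted for large $H_0$. Put
$$b=H^{1/10},\qquad s=H^{11/12}.$$

\begin{defn}
Let $x$ be a vertex and $F$ a subspace of $V$. The pair $(x,F)$ is \emph{thin} if $\dim_FW_e\le b$ for every edge $e$ at $x$. A \emph{fork} at $(x,F)$ consists of two distinct edges $xy,xz$ such that
$$\dim_FU_{xy}\ge\lambda,\qquad\dim_FU_{xz}\ge\lambda,\qquad\dim_FS\le L+2s,$$
where $S$ is the union of the supports of $f_{xy}$ and $f_{xz}$.
\end{defn}

\subsection{Vertices without forks}

\begin{prop}\label{local}
Suppose that $\codim F\ge s$ and that there is no fork at $(x,F)$. Then $(x,Y)$ is thin for some subspace $Y\supset F$ with $\dim Y/F\le L$ and $\codim Y\ge s$.
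\end{prop}

\begin{proof}
If $(x,F)$ is thin, take $Y=F$. Otherwise choose an edge $e_1$ at $x$ with $a=\dim_FU_{e_1}$ maximal, so that $a>b-1$, and put $Y=F+U_{e_1}$.

Apply Lemma~\ref{cover}(a) to a coset of $U_{e_1}$ in $Z_{e_1}$. We get an edge $e_1'$ at $x$ that meets $Z_{e_1}$ and nearly contains $U_{e_1}$. By Lemma~\ref{basic}(c), $e_1'\ne e_1$. Put $X_1=U_{e_1}\cap U_{e_1'}$, so that $\dim_FX_1\ge a-\lambda$. The two edges do not form a fork, and Lemma~\ref{basic}(c) then gives $\dim_Y(Z_{e_1}\cup Z_{e_1'})>2s-2$. Thus $T_x$ contains at least $s$ cosets $\beta_i+X_1$ with the $\beta_i$ independent modulo $Y$. In particular, $\codim Y\ge s$.

Let $y$ be a neighbor of $x$ and let $\rho\in W_{xy}$. By Lemma~\ref{cover}(b) and the choice of $a$,
\begin{equation}\label{max}
\dim_FU_{yy'}\le a+\lambda\qquad\text{for every vertex }y'\ne y.
\end{equation}
Let $N_y$ be the set of neighbors $w$ of $y$ such that $yw$ nearly contains $X_1$. For $w\in N_y$, \eqref{near} and \eqref{max} give $\dim_YU_{yw}\le3\lambda$. So $Y+\langle\rho,W_{yw}\rangle$ contains at most $3\lambda+2$ of the $\beta_i$. By Lemma~\ref{cover}(b), each $\beta_i$ lies in such a space. Hence $|N_y|\ge s/(3\lambda+2)$.

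Suppose now that $(x,Y)$ is not thin, and choose an edge $e_2$ at $x$ with $\dim_YU_{e_2}>b-1$. We enlarge the set $E=\{e_2\}$ step by step, writing $X(E)=\bigcap_{e\in E}U_e$. Suppose that some $\beta\in\bigcup_{e\in E}Z_e$ lies outside $\bigcup_{e\in E}W_e$. Then the whole coset $\beta+X(E)$ lies in $T_x$ and misses $\bigcup_{e\in E}W_e$. So some new edge at $x$ nearly contains $X(E)$, and we add it to $E$. We stop when $|E|=t:=\lfloor b/(2\lambda)\rfloor$, or when no such $\beta$ exists. At that point
$$\dim_YX(E)\ge b-1-(t-1)\lambda\ge b/2.$$

\emph{Case 1: $|E|=t$.} Let $xy,xy'\in E$ be distinct. Then $X(E)\subset U_{yy'}$. If $w\in N_y\cap N_{y'}$, then $U_{yy'}$ also contains $X'=X_1\cap U_{yw}\cap U_{y'w}$. Since $X'\subset Y$,
$$\dim_FU_{yy'}\ge\dim_FX'+\dim_YX(E)\ge a-3\lambda+b/2,$$
contrary to \eqref{max}. So these $t$ sets $N_y$ are disjoint, and $h\ge ts/(3\lambda+2)$. This exceeds $H$ because $bs=H^{61/60}$, a contradiction.

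\emph{Case 2: the sets $W_e$, $e\in E$, cover every $Z_e$, $e\in E$.} Choose $e_3\in E$ with $\dim_FU_{e_3}$ maximal. As before, some other edge $e_3'\in E$ nearly contains $U_{e_3}$. Put $X_3=U_{e_3}\cap U_{e_3'}$, and let $E'\subset E$ consist of the edges that nearly contain $X_3$. Note that $e_3,e_3'\in E'$.

By Lemma~\ref{cover}(a), each coset of $X_3$ in $Z_{e_3}\cup Z_{e_3'}$ meets an edge of $E'$. So the union $S$ of the two supports lies in $X_3+\sum_{e\in E'}\langle W_e\rangle$. By \eqref{near} and the choice of $e_3$, we have $\dim_{F+X_3}W_e\le2\lambda+1$ for $e\in E'$. Hence $\dim_FS\le L+t(2\lambda+1)\le L+2s$. So $e_3,e_3'$ form a fork, again a contradiction.
\end{proof}

\subsection{Thin vertices}

\begin{lem}\label{share}
Let $(x,Y)$ be thin, and let $B\subset V$ be independent modulo $Y$. Then at most $H^{1/2}$ neighbors $y$ of $x$ satisfy $|B\cap T_y|>H^{3/4}$.
\end{lem}

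\begin{proof}
Let $y$ be such a neighbor. For each $\beta\in B\cap T_y$, choose a vertex $y(\beta)$ with $\beta\in W_{y\,y(\beta)}$, and let $N_y$ be the set of chosen vertices. By Lemma~\ref{cover}(b), every edge $e$ at $y$ has $\dim_YW_e\le b+\lambda+1\le2b$. Thus $|N_y|\ge H^{3/4}/(2b)$.

Let $y'$ be another such neighbor. The support of $f_{yy'}$ lies in three translates of $T_x$, so it meets at most $3H2^b\le2^{2b}$ cosets of $Y$. Among all $g$ with $\hat f_{yy'}(g)\ne0$, choose one for which $J=\{\beta\in B\mid\beta(g)=1\}$ is minimal.

We bound $|J|$ by the usual uncertainty argument. For $\beta\in J$, choose $g_\beta\in G$ that annihilates $Y$ and $B\setminus\{\beta\}$, but not $\beta$. Let $K$ be the subgroup that these elements generate. By minimality, $\hat f_{yy'}$ is nonzero at exactly one point of $gK$. Its expansion on this coset therefore involves all $2^{|J|}$ characters of $K$. As $K$ annihilates $Y$, we get $|J|\le2b$.

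If $y(\beta)=y'(\beta')$, then $\beta\in J$ or $\beta'\in J$, by Lemma~\ref{basic}(d). Hence $|N_y\cap N_{y'}|\le4b$. If there were $t=\lceil H^{1/2}\rceil$ such neighbors, we would get $h\ge tH^{3/4}/(2b)-2bt^2>H$.
\end{proof}

Given a thin pair $(x,Y)$, fix a set $B_x\subset T_x$ that is a basis modulo $Y$. Call an edge $xy$ \emph{wide} at $x$ if $|B_x\cap T_y|\le H^{3/4}$. By Lemma~\ref{share}, at most $H^{1/2}$ edges at $x$ are not wide.

\begin{lem}\label{degree}
Let $(x,Y)$ be thin, and let $E$ be a set of edges at $x$ with $T_x\subset Y\cup\bigcup_{e\in E}(W_e+Y)$. Then $|E|\ge\codim Y-2H^{3/4}$.
\end{lem}

\begin{proof}
Bars denote images in $V/Y$. If $E$ contains no wide edge, then $\codim Y\le bH^{1/2}$ and there is nothing to prove. Otherwise choose a wide $e_0\in E$ for which $\bar U=\bar U_{e_0}$ has maximal dimension. The set $Z_{e_0}$ contains all but at most $H^{3/4}$ elements of $B_x$. So $\bar T_x$ contains at least $\codim Y-H^{3/4}-b$ cosets of $\bar U$ that are independent modulo $\bar U$. They are covered by the sets $\bar W_e$, $e\in E$.

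Let $e\in E$ be wide and put $j=\dim_{\bar U}\bar U_e$. Then $\bar W_e$ meets at most $j+1$ of these cosets. Since $|\bar U_e|\le|\bar U|$, it meets each in at most $2^{-j}|\bar U|$ points. So it covers at most $|\bar U|$ points in all. An edge that is not wide meets at most $b$ of the cosets. Counting points gives $\codim Y-H^{3/4}-b\le|E|+bH^{1/2}$.
\end{proof}

\section{Counting vertices by means of forks}\label{s5}

Put $r=\lfloor\log_3h\rfloor$. In this section and the next we assume
\begin{equation}\label{assume}
h\le(2-\varepsilon)k\qquad\text{and}\qquad k>rL+H^{19/20}.
\end{equation}
Since $H^{19/20}\le H_0h^{19/20}$, Theorem~\ref{main} will follow with $C=H_0$ once we derive its alternative (b). The symbol $o(1)$ denotes a quantity that tends to $0$ as $H_0\to\infty$, uniformly in the action. Note that $H^{9/10}$ and $rs$ are $o(k)$.

\begin{prop}\label{dense}
We have $L=o(k)$. Every vertex $p$ has at least $k-o(k)$ neighbors, and $(p,Y_p)$ is thin for some subspace $Y_p$ with $\dim Y_p\le L$.
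\end{prop}

\begin{proof}
It suffices to show that there is no fork at $(p,0)$. Proposition~\ref{local} then gives $Y_p$, and Lemma~\ref{degree} gives at least $\max\{s,k-L\}-2H^{3/4}$ neighbors. Hence $h\ge s/2$, so $1/r=o(1)$ and $L<k/r=o(k)$.

Suppose that there is a fork at $(p,0)$. We build a ternary tree with root $(p,0)$. If a node $(x,F)$ of depth at most $r$ has a fork, choose one, say $xy,xz$. Give the node the children $(x,F')$, $(y,F')$, $(z,F')$, where $F'$ is spanned by $F$ and the supports of $f_{xy}$ and $f_{xz}$. All other nodes are leaves. At a node $(x,F)$ of depth $j$ we have $\dim F\le j(L+2s)$, and $\tau_x=\tau_p$ outside $F$.

Fix a total order on $V$. Let $R_F$ be the set of all $\rho\in T_p\setminus F$ that are least in $T_p\cap(\rho+F)$. Then $R_F\subset R_{F_0}$ whenever $F_0\subset F$. For a leaf $(x,F)$, put
$$Q(x,F)=\{x\}\cup\{w\mid W_{xw}\cap R_F\ne\emptyset\}.$$

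\claim{I}{The sets $Q(x,F)$ of distinct leaves are disjoint.}

Suppose that $w\in Q(x,F)\cap Q(x',F')$. The paths to the two leaves first differ at siblings $(y,F_0)$ and $(y',F_0)$. If $w\ne x$, choose $\rho\in W_{xw}\cap R_F$; otherwise put $\rho=0$. Choose $\rho'$ likewise. Distinct elements of $R_{F_0}$ are distinct and nonzero modulo $F_0$, so $\langle\rho,\rho'\rangle\cap F_0=0$.

The nonzero function $f_{yy'}$ is supported in $F_0$, so $\hat f_{yy'}(g)$ depends only on the values at $g$ of the elements of $F_0$. Prescribe these values so that $\hat f_{yy'}(g)\ne0$, require $\rho(g)=\rho'(g)=0$, and choose $g$ uniformly subject to these conditions.

Following the tree from $y$ to $x$ and from $y'$ to $x'$, we traverse at most $2r$ edges $e$ of the graph. Each has $\dim_{F_0}U_e\ge\lambda$, so $g$ annihilates $U_e$ with probability at most $2^{2-\lambda}=2/H$. Hence some $g$ annihilates none of these $U_e$. By Lemma~\ref{basic}(d),
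$$\hat\tau_y(g)=\hat\tau_x(g)=\hat\tau_w(g)=\hat\tau_{x'}(g)=\hat\tau_{y'}(g).$$
This contradicts $\hat f_{yy'}(g)\ne0$.

\claim{II}{A leaf of depth $j$ has $|Q(x,F)|>h/3^j$.}

This is clear for $j=r+1$, so let $1\le j\le r$. There is no fork at $(x,F)$, and $\codim F\ge H^{19/20}-2rs\ge s$. Take $Y$ from Proposition~\ref{local}. The set $R_F$ lies in $T_x$ and represents every element of $T_x\setminus F$ modulo $F$. So Lemma~\ref{degree} applies to the edges at $x$ that meet $R_F$, and gives
$$|Q(x,F)|\ge\max\{s/2,\ k-(j+1)k/r-o(k)\}.$$
In particular, $h\ge s/2$ and $1/r=o(1)$. There are three cases.
\begin{itemize}
\item If $j\ge r/2$, then $h/3^j<3\sqrt h<s/2$.
\item If $2\le j<r/2$, then $|Q(x,F)|\ge k/2-o(k)>h/9$.
\item If $j=1$, then $|Q(x,F)|\ge k-o(k)>h/3$.
\end{itemize}

The numbers $3^{-j}$ attached to the leaves sum to $1$ (Kraft's equality). So Claims I and II give $h>h$, a contradiction.
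\end{proof}

\section{Actions with fewer than $2k$ fixed points}\label{s6}

We keep the assumption \eqref{assume} and complete the proof of Theorem~\ref{main}. The plan is to attach to each vertex a point of $V/U$, for a suitable subspace $U$, and to show that these points play the role of $X$ in \eqref{data}.

\subsection{Centers of vertices}
Define wide edges at each vertex $q$ by means of the thin pair $(q,Y_q)$. They exist by Proposition~\ref{dense}. Choose a vertex $p$ and an edge $e_0$ wide at $p$ so that $U=U_{e_0}$ has the largest possible dimension. Since $Z_{e_0}$ contains $k-o(k)$ elements of $B_p$, there is a set $B$, independent modulo $U$, with
$$|B|=k-o(k),\qquad A:=B+U\subset T_p.$$

\begin{lem}\label{volume}
If $q\in P$, $v\in V$, and $U'\supset U$ is a subspace with $\dim U'/U\le2$, then $|T_q\cap(v+B+U')|\le(2-\varepsilon/2)|A|$.
\end{lem}

\begin{proof}
After at most $L+3$ elements of $B$ are discarded, $v+B$ is independent modulo $U'+Y_q$. Each edge at $q$ then meets at most $b$ of the remaining cosets $v+\beta+U'$. A wide edge has $|W_e|\le|U|$. By Lemma~\ref{basic}(a), the intersection has at most $(h+4bH^{1/2}+4(L+3))|U|=(h+o(k))|U|$ points.
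\end{proof}

The \emph{defect} of $v\in V$ at $q$ is $|(v+A)\setminus T_q|/|A|$. It depends only on $v+U$. We call $v$ a \emph{center} of $q$ if its defect is at most $\varepsilon/8$.

A vertex has at most one center modulo $U$. Indeed, if $v+v'\notin U$, then $v+A$ and $v'+A$ have at most $2|U|$ common points. So two such centers would contradict Lemma~\ref{volume} with $U'=U+\langle v+v'\rangle$.

By Lemma~\ref{basic}(c), centers can be moved along edges as follows.
\begin{enumerate}
\item[$(*)$] If $v$ has defect $o(1)$ at $q$, $\rho\in W_{qq'}$, and $|(v+A)\cap T_{q'}|=o(|A|)$, then $v+\rho$ has defect $o(1)$ at $q'$.
\end{enumerate}

\begin{lem}\label{move}
Let $v$ have defect $o(1)$ at $q$. For all but $o(k)$ elements $\beta\in B$, more than half of $v+\beta+U$ is covered by sets $W_{qq'}$ such that $\beta$ has defect $o(1)$ at $q'$.
\end{lem}

\begin{proof}
Choose $B'\subset B$ with $|B\setminus B'|\le L+1$ and $v+B'$ independent modulo $U+Y_q$. Apply Lemma~\ref{share} to $v+u+B'$ for each $u\in U$. Summing over $u$ and over the neighbors $q'$ of $q$, we get
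$$\sum_{q'}|(v+B'+U)\cap T_{q'}|\le(kH^{1/2}+hH^{3/4})|U|\le3kH^{3/4}|U|.$$
So at most $3H^{4/5}$ terms exceed $H^{-1/20}k|U|$. The corresponding edges meet at most $3bH^{4/5}=o(k)$ of the cosets $v+\beta+U$, $\beta\in B'$. All other edges at $q$ satisfy the hypothesis of $(*)$. If such an edge $qq'$ meets $v+\beta+U$, then $\beta$ has defect $o(1)$ at $q'$. Finally, $T_q$ contains more than half of each coset $v+\beta+U$, with $o(k)$ exceptions. The assertion follows from Lemma~\ref{basic}(a).
\end{proof}

\begin{lem}\label{center}
All but $o(k)$ elements of $B$ are centers of vertices. Every vertex $q$ has a center $v_q$ of defect $o(1)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{move} to $p$ and $v=0$. For all but $o(k)$ elements $\beta\in B$, we get a vertex $p_\beta$ at which $\beta$ has defect $o(1)$. These vertices are distinct, since centers are unique.

Given $q$, choose $B'\subset B$ independent modulo $U+Y_q$ with $|B\setminus B'|\le L$. The sums $\beta+\beta'$ of distinct elements of $B'$ whose cosets meet a given edge at $q$ span at most $b$ dimensions modulo $U+Y_q$. So they involve at most $2b$ elements of $B'$. Hence
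$$\sum_{\beta\in B'}|(\beta+A)\cap T_q|\le(4b^2h+k(L+1))|U|=o(k|A|).$$
Now $q$ has at least $k-o(k)$ neighbors and $h\le(2-\varepsilon)k$. So at least $\varepsilon k/2$ of the $p_\beta$ with $\beta\in B'$ are neighbors of $q$. For one of them $|(\beta+A)\cap T_q|=o(|A|)$, and $(*)$ applies to the edge $p_\beta q$.
\end{proof}

\subsection{The edges}

\begin{prop}\label{edges}
For all $q\ne q'$ we have $W_{qq'}=v_q+v_{q'}+U$. In particular, the centers are distinct modulo $U$.
\end{prop}

\begin{proof}
Put $f=f_{qq'}$ and $v=v_q+v_{q'}$. Since $h\le(2-\varepsilon)k$, Lemma~\ref{center} shows that at least $\varepsilon k-o(k)$ elements $\beta\in B$ are the center of exactly one vertex $p_\beta$. An affine subspace that contains more than half of a coset contains all of it. So Lemma~\ref{move}, applied to $q$ and $q'$, gives $B''\subset B$ with $|B''|\ge\varepsilon k/2$ and
$$v_q+\beta+U\subset W_{qp_\beta},\qquad v_{q'}+\beta+U\subset W_{q'p_\beta}\qquad(\beta\in B'').$$
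In particular, $f=f_{qp_\beta}-f_{q'p_\beta}$ is $U$-invariant.

Let $f'=f+f(\cdot+v)$. If $\hat f'(g)\ne0$, then $v(g)=0$ and $\hat f(g)\ne0$. Lemma~\ref{basic}(d) then gives $(v_q+\beta)(g)=1$ for every $\beta\in B''$. So $f'$ is invariant under all $\beta+\beta'$ with $\beta,\beta'\in B''$. These span a space of dimension $|B''|-1>L+2$, whereas the support of $f'$ has at most $4n=2^{L+2}$ points. Hence $f'=0$, and $v+U\subset W_{qq'}$.

Suppose that $u\in U_{qq'}\setminus U$, and put $U'=U+\langle u,v\rangle$. Since $v\notin U_{qq'}$, we have $\dim U'/U=2$. All but $o(|A|)$ points $\gamma\in v_q+A$ satisfy $\gamma\in T_q$ and $\gamma+v\in T_{q'}$. Take such a point. If $f(\gamma)>0$, then $\gamma+u\in T_q$. If not, then $f(\gamma+v)\ge0$, so $\gamma+v\in T_q$. After at most two elements of $B$ are discarded, the cosets $v_q+\beta+U'$ are distinct. Therefore $|T_q\cap(v_q+B+U')|\ge(2-o(1))|A|$, contrary to Lemma~\ref{volume}.
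\end{proof}

\subsection{The multiplicities---Proof of Theorem~\ref{main}}
Write $V=V_1\oplus U$, choose the centers in $V_1$, and let $X=\{v_q\mid q\in P\}$. By Lemma~\ref{basic}(a) and Proposition~\ref{edges},
\begin{equation}\label{support}
T_q\subset\bigcup_{q'\ne q}(v_q+v_{q'}+U).
\end{equation}
So $X$ affinely spans $V_1$.

\claim{III}{There is an integer $c$ such that $\tau_q=c$ on $W_{qq'}$ for all $q\ne q'$.}

Fix $q$ and $q',q''\ne q$. By Lemma~\ref{center}, $X$ meets at least $k-o(k)>h/2$ cosets of $\langle v_q+v_{q'},v_q+v_{q''}\rangle$. One of these cosets contains exactly one center $v_w$, and then $w\ne q,q',q''$.

Let $\gamma\in W_{qq'}$ and $\rho\in W_{q'w}$. Since $v_w+\gamma\notin X+U$, \eqref{support} gives $\tau_w(\gamma)=\tau_{q'}(\gamma+\rho)=0$. The relations $f_{qq'}(\gamma)=0$ and $f_{q'w}(\gamma)+f_{q'w}(\gamma+\rho)=0$ now read
$$\tau_q(\gamma)=\tau_{q'}(\gamma)=\tau_w(\gamma+\rho).$$
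We may choose $\rho$ with $\gamma+\rho=v_q+v_w$. Thus $\tau_q$ equals $\tau_w(v_q+v_w)$ on all of $W_{qq'}$, and likewise on $W_{qq''}$. So $\tau_q$ is constant on the right side of \eqref{support}, with value $c=n/((h-1)|U|)$.

\claim{IV}{The integer $c$ is a power of $2$.}

The congruence used here is a case of the evenness condition of \cite{LCLS}; we derive it directly. Take $\rho\in W_{qq'}$ and $\beta\in Z_{qq'}$, so that $\tau_q(\beta)=c$ and $\tau_{q'}(\beta)=0$. Choose $g$ with $\rho(g)=\beta(g)=1$.

The involution $g$ has isolated fixed points on the closed $c$-manifold $N=N(q,\rho)$ from the proof of Lemma~\ref{basic}. Let $\xi$ be the subbundle of $TM|_N$ on which $\ker\rho$ acts by $\beta$. At a fixed point with representation $\tau$, the $j$-th $\langle g\rangle$-equivariant Stiefel--Whitney class of $\xi$ restricts to $\binom{\tau(\beta)}{j}t^j\in\Z_2[t]$. By the localization formula, the sum of $\binom{\tau(\beta)}{j}t^{j-c}$ over these points is a polynomial. By Proposition~\ref{edges}, only $q$ and $q'$ occur among them an odd number of times. Hence $\binom cj$ is even for $0<j<c$, which proves the claim.

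\medskip
Thus $P$ has the form \eqref{data}. Since $P$ is a complete invariant, the action is equivariantly cobordant to $\Delta^c\Omega^{\dim U}\RP(X)$. \qed

\section{The minimum number of fixed points}\label{s7}

\subsection{Consequences of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{best}]
Put $L=\log_2n$, and consider an action of dimension at most $n$. If $h\ge k+1$, then $h\ge\ell(n,k)$. Otherwise apply Theorem~\ref{main} with $\varepsilon=1$. In case (b), $n\ge(h-1)2^{k-h+1}$, so again $h\ge\ell(n,k)$. In case (a), $k(1-Ck^{-1/20})\le rL$ with $r=\lfloor\log_3h\rfloor\le\log_3k$. For large $k$ this gives $k/L\le r+\delta$, so $h\ge3^{\lceil k/L-\delta\rceil}$.

Conversely, Lemma~\ref{exist} gives $\mu(n,k)\le\ell(n,k)\le k+1$. Put $i=\lceil k/L+\delta\rceil$. We may assume that $3^i\le k+1$. For large $k$,
$$L\ge\frac{k}{i-\delta}\ge\frac ki+\frac{\delta k}{i^2}\ge\frac ki+\log_2(2i).$$
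So the product \eqref{product} has $3^i$ fixed points and dimension at most $n/2$. The last assertion of the theorem follows from the two bounds and $3\le\mu(n,k)\le\ell(n,k)\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
By Lemma~\ref{pad}, $3\le m(n,k)\le6k$. This settles bounded $k$, so let $k$ be large.

If $L>k/2$, then $3^{k/L}<9$ and the lower bound holds with $c_1=1/3$. Otherwise $\ell(n,k)\ge k/2$, and it follows from Theorem~\ref{best}.

For the upper bound, take $i$ as in the preceding proof. If $3^i\le k$, apply Lemma~\ref{pad} to the product constructed there. In all cases we get
$$m(n,k)\le6\min\{k,3^i\}\le20\min\{k,3^{k/L}\}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
For $h\le2k$ and $n$ in the stated range, the right side of Theorem~\ref{main}(a) is at most $(1-\varepsilon)k\log(2k)/\log k+C(2k)^{19/20}$. This is less than $k$ for large $k$. So (b) holds whenever $h\le(2-\varepsilon)k$, and then $h\ge\pi(n,k)$. Lemma~\ref{exist} supplies the matching examples.
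\end{proof}

\subsection{An explicit inequality}
The proof of Proposition~\ref{explicit} does not use Sections~\ref{s4}--\ref{s6}.

\begin{lem}\label{forms}
Let $E$ be a finite-dimensional vector space over an infinite field, and let $\omega_1,\dots,\omega_t\in\Lambda^dE$ be distinct, $d\ge1$. Let $w_1,\dots,w_t>0$ have sum $w$. Put $D_{ij}=\{\rho\in E\mid\rho\wedge(\omega_i-\omega_j)=0\}$ for $i\ne j$. Then for some $i$,
$$\dim\sum_{j\ne i}D_{ij}\le t-1+(d-1)\log_2(w/w_i).$$
\end{lem}

\begin{proof}
We use induction on $t$, and may assume that some $D_{ij}\ne0$. Let $D$ be maximal among the $D_{ij}$; it has dimension at most $d$. Since the field is infinite, some nonzero $\rho\in D$ lies in no $D_{ij}\ne D$. Then $\omega_i$ and $\omega_j$ have the same image in $\Lambda^d(E/\langle\rho\rangle)$ exactly when $D_{ij}=D$.

There are at most $t-1$ distinct images. Give each the total weight of its preimages. By induction, one fiber $J$, of weight $w_J$, satisfies
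$$\dim\Big(\langle\rho\rangle+\sum_{j\notin J}D_{ij}\Big)\le t-1+(d-1)\log_2(w/w_J)\qquad(i\in J).$$
Choose $i\in J$ of least weight. If $|J|=1$, we are done. Otherwise adding $D$ raises the dimension by at most $d-1$, and $w_i\le w_J/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{explicit}]
Let $I$ be the augmentation ideal of the group algebra $\Z_2[V]$. The assignment $\rho\mapsto1+[\rho]$ identifies $\Lambda^*V$ with $\bigoplus_dI^d/I^{d+1}$. The ideal $I^d$ is the Reed--Muller code of order $k-d$, so its nonzero elements have at least $2^d$ terms \cite[Ch.~13]{MS}.

We show by induction that every nonempty $Q\subset P$ contains a vertex $p$ with
$$\dim\sum_{q\in Q\setminus\{p\}}\langle W_{pq}\rangle\le|Q|-1+L\log_2|Q|.$$
For $Q=P$ the left side is $k$, by Lemma~\ref{basic}(a).

Let $|Q|\ge2$. Divide all $f_{pq}$ with $p,q\in Q$ by the largest common power of $2$, reduce modulo $2$, and regard the results as elements of $\Z_2[V]$. Let $d$ be largest such that they all lie in $I^d$. Each has augmentation zero and at most $2n$ terms, so $1\le d\le L+1$.

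Their classes in $\Lambda^dV$ have the form $\omega_p-\omega_q$, where the $\omega_p$ are not all equal. If $\rho\in W_{pq}$, then $\rho\wedge(\omega_p-\omega_q)=0$. Partition $Q$ into $Q_1,\dots,Q_t$ according to the value of $\omega_p$. Extend scalars to an infinite field and apply Lemma~\ref{forms} with $w_i=|Q_i|$. For some $i$ and every $p\in Q_i$, the sets $W_{pq}$ with $q\in Q\setminus Q_i$ span at most $t-1+L\log_2(|Q|/|Q_i|)$ dimensions. Now apply the induction hypothesis to $Q_i$, and use $t-1+|Q_i|\le|Q|$.
\end{proof}

\end{document}
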